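# Slow thermalization and an additional non-equilibrium critical exponent in driven-dissipative Bose condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The driven-dissipative Bose condensation transition is known to thermalize at long wavelengths and to lose coherence with a universal exponent, which has been argued to complete its set of critical exponents. We show that there is a further exponent unless the medium is isotropic or cubic. The inverse mass and the diffusion constant are then two tensors, and a change of coordinates makes only one of them isotropic. Their mismatch breaks detailed balance. We obtain its decay exponent in closed form at three loops in $d=4-\epsilon$ for any number $N$ of components, and at order $1/N$ for $2<d<4$. For one component it is $(0.7275+0.0467\epsilon)\eta$, where $\eta$ is the anomalous dimension. This lies below the decoherence exponent, so the leading correction to scaling is a non-equilibrium effect, and thermalization proceeds with an exponent of order $\epsilon^2$ instead of $\epsilon$. The mismatch also affects static observables. In four dimensions it makes their logarithmic exponents vary continuously.

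## I. Introduction

Pumped and lossy Bose systems, such as exciton-polariton fluids, condense in stationary states that violate detailed balance. A basic question is how much of this violation survives at the critical point.

Sieberer, Huber, Altman and Diehl [1] studied this question with the functional renormalization group (RG). They found the exponents $\nu,\eta,z$ of model A [2], an emergent fluctuation-dissipation relation, and a fourth exponent that describes the decay of coherent dynamics. In their truncation it equals $0.101$ in magnitude for the driven system and $0.143$ for its equilibrium counterpart, so they interpreted it as a signature of the drive. From a count of mass scales they concluded that no further independent exponent exists.

The $\epsilon$ expansion refines this picture. Risler, Prost and Jülicher [3], who treated the same equation for coupled oscillators, found a fast correction exponent $\epsilon/5$ and a slow one of order $\epsilon^2$. Täuber and Diehl [4] obtained the two-loop value $4\ln(4/3)\,\eta$ for the slow one, and Sezik [5] extended it to $N$ components. Three-loop work on the corresponding model of the Bose gas also supports the model A fixed point [6]. The slow direction, however, lies inside the equilibrium model with a complex kinetic coefficient [7]. In the controlled expansion, the violation of detailed balance decays with the fast exponent. Non-thermal fixed points do occur when there is a second quartic invariant [8].

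All these calculations assume spatial isotropy. Anisotropy is known to matter out of equilibrium for conserved order parameters [9], for fields whose components couple to spatial directions [10], and for the phase dynamics of two-dimensional condensates [11]. A ratio of anisotropic gradient coefficients also appears as a coupling in the active-matter model of Ref. [12]. Here we determine the effect of anisotropy on the condensation transition itself. It supplies what was sought in Ref. [1]: a leading correction exponent that has no equilibrium counterpart.

Section II states the results and Sec. III defines the model. Sections IV and V construct and evaluate the self-energy. Section VI derives the scaling behavior, and Sec. VII concludes. The integrals are in the appendices.

## II. Key results and physical picture

*A further independent exponent –* Choose coordinates in which the diffusion tensor is the identity, and let $Q$ be the traceless part of the inverse mass tensor. Near the model A fixed point, $Q$ forms its own block of the stability matrix to all orders. It decays with momentum as $p^{\theta_Q}$. With $L=\ln(4/3)$, our main result is

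$$
\frac{\theta_Q}{\eta}=\frac{10}{9}-\frac43L-\frac{\epsilon}{6}\,\frac{(N+2)B_0+B_1}{N+4}+O(\epsilon^2),\tag{1}
$$

where $\eta$ is the anomalous dimension of the $O(2N)$ model and

$$
\begin{aligned}
B_0&=\tfrac59-18L+34L^2+4\,\mathrm{Li}_2(\tfrac14)=-0.73824,\\
B_1&=\tfrac{10}9+\tfrac{94}9L+\tfrac{58}3L^2-\tfrac{32}9\ln\tfrac32-\tfrac{2\pi^2}3+8\,\mathrm{Li}_2(\tfrac14)+\tfrac83\mathrm{Li}_2(\tfrac13)=0.81224 .
\end{aligned}\tag{2}
$$

The anisotropic model has the same mass terms as the isotropic one. Counting mass scales therefore does not bound the number of exponents.

*The slowest perturbation breaks detailed balance –* For $N=1$, where $\eta=\epsilon^2/50+19\epsilon^3/1000+\dots$, the coherent perturbations decay as follows.

| Perturbation | Detailed balance | Exponent |
|---|---|---|
| Mismatch of interaction and kinetic term [3] | broken | $\theta_\Delta=\epsilon/5$ |
| Common coherent part [4] | kept | $\theta_r=0.0230\,\epsilon^2$ |
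| Tensor mismatch $Q$ (this work) | broken | $\theta_Q=0.01455\,\epsilon^2+0.01476\,\epsilon^3$ |

Thus $0<\theta_Q<\theta_r\ll\theta_\Delta$ for small $\epsilon$. Setting $\epsilon=1$ in Eq. (1) and using $\eta=0.0382$ [13] gives the three-dimensional estimate $\theta_Q\approx0.030$. At this rate, halving $Q$ takes about ten decades in length.

The extrapolation can be tested at large $N$, where we find directly in $d=3$

$$
\frac{\theta_Q}{\eta}=\frac{11}{10}-\frac{\sqrt3}{10\pi}-\frac{9}{5\pi^2}=0.862 .\tag{3}
$$

Equation (1) gives $0.851$ in this case.

*Observable signature –* At criticality, up to a constant complex factor, the zero-frequency response is

$$
G^R(\mathbf p,0)^{-1}\propto p^{2-\eta}\left[1+ic_r\,p^{\theta_r}+ic_Q\,(\hat{\mathbf p}\cdot Q\hat{\mathbf p})\,p^{\theta_Q}+\dots\right],\tag{4}
$$

with real non-universal amplitudes $c_r,c_Q$. In equilibrium the phase of this function does not depend on the direction of $\mathbf p$. The phase difference between two directions therefore isolates $\theta_Q$.

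*Feedback on static behavior –* For $N=1$ the effective correlation length exponent approaches its limit as

$$
\nu_{\rm eff}^{-1}-\nu^{-1}\simeq-\frac{\epsilon}{150}\,\mathrm{tr}\,Q^2\propto\ell_c^{-2\theta_Q},\tag{5}
$$

where $Q$ is the running coupling at the correlation length $\ell_c$. In $d=4$, $Q$ does not decay to zero. At weak coupling the zero-momentum occupation then diverges with the distance $\tau$ from threshold as

$$
n_0\propto\tau^{-1}|\ln\tau|^{2b/(1+4b)},\qquad b\ge1 .\tag{6}
$$

The parameter $b$ varies continuously with the mismatch. The equilibrium power $2/5$ is recovered only for $Q=0$.

## III. The model

### A. Langevin equation

Near threshold, the master equation with pump and loss reduces to a noisy Gross-Pitaevskii equation [1]. For an inversion-symmetric medium and $N$ complex components it reads

$$
\partial_t\psi=\left[\nabla\cdot(D+iA)\nabla-\tau-i\mu-u|\psi|^2\right]\psi+\xi,\qquad u=\kappa+i\lambda .\tag{7}
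$$

The noise satisfies $\langle\xi_a\xi_b^*\rangle=2\delta_{ab}\delta(t-t')\delta(\mathbf x-\mathbf x')$. The tensors $A$ and $D$ are real and symmetric, $D$ is positive, and $\kappa>0$. A rotating frame removes $\mu$.

After a linear change of coordinates,

$$
D=\mathbb 1,\qquad A=r\,\mathbb 1+Q,\qquad \mathrm{tr}\,Q=0 .
$$

Isotropy or cubic symmetry forces $Q=0$. In a layered, tetragonal or hexagonal medium no symmetry does. We write $Q(\mathbf k)=\mathbf k\cdot Q\mathbf k$.

### B. Relation to equilibrium dynamical models

The drift in Eq. (7) is $-\delta H_d/\delta\psi^*-i\,\delta H_c/\delta\psi^*$, where $H_d$ contains $(D,\tau,\kappa)$ and $H_c$ contains $(A,\mu,\lambda)$. Detailed balance, with time reversal acting as complex conjugation, requires that the stationary weight be $e^{-H_d}$ and that the coherent flow conserve $H_d$.

The Poisson bracket $\{H_c,H_d\}$ is a quartic term with kernel proportional to

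$$
(\mathbf k_1-\mathbf k_3)\cdot(\kappa A-\lambda\mathbb 1)(\mathbf k_2-\mathbf k_3).
$$

Equilibrium therefore holds exactly when $Q=0$ and $\lambda=r\kappa$. In that case $G^R(\mathbf p,0)=\chi(\mathbf p)/(1+ir)$ in the appropriate frame, with a real static susceptibility $\chi$.

## IV. Preparatory analysis

### A. Canonical power counting

The model A fixed point, $r=\lambda=Q=0$, is invariant under rotations and under $\psi\to\psi^*$. The coupling $Q$ has spin two and is odd under this conjugation.

In $d=4$ the field has dimension 1 and the response field $\tilde\psi$ has dimension 3. A counterterm must be $U(N)$ invariant, contain a response field, and have dimension at most 6. Up to total derivatives, the only such operator with the symmetry of $Q$ is

$$
iQ_{jk}\,\tilde\psi^*\partial_j\partial_k\psi+\text{c.c.}
$$

Hence $Q$ renormalizes multiplicatively at linear order, at any number of loops.

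We may therefore set $r=\lambda=0$ and expand to first order in $Q$. Define $\gamma_Q$ by $\mathrm{Im}\,G^R(\mathbf p,0)^{-1}\propto Q(\mathbf p)p^{-\gamma_Q}$. The real part scales as $p^{2-\eta}$, so

$$
\theta_Q=\eta-\gamma_Q .\tag{8}
$$

Together with the known scalar correction, this gives Eq. (4).

### B. Self-energy through three loops

We use dimensional regularization at criticality, where tadpoles vanish. For $t>0$ the free response and correlation functions are $G=e^{-\Omega_kt}$ and $C=G/k^2$, with $\Omega_k=k^2+iQ(\mathbf k)$. Also $C(-t)=C(t)^*$.

Consider a bubble with total momentum $\mathbf q=\mathbf k_1+\mathbf k_2$, and define

$$
dm=\frac{d^dk_1}{(2\pi)^d\,k_1^2k_2^2},\qquad E=k_1^2+k_2^2,\qquad \Lambda=E+iX .
$$

Here $X=Q(\mathbf k_1)+Q(\mathbf k_2)$ for a particle-particle (pp) bubble, and $X=Q(\mathbf k_1)-Q(\mathbf k_2)$ for a particle-hole (ph) bubble. For $t>0$ its retarded and Keldysh parts are $\Pi^R=\int dm\,Ee^{-\Lambda t}$ and $\Pi^K=\int dm\,e^{-\Lambda t}$. Further, $\Pi^K(-t)=\Pi^K(t)^*$ and $\Pi^A(-t)=\Pi^R(t)^*$.

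At two and three loops, each diagram is a single line of momentum $\mathbf k$ in parallel with a chain of one or two bubbles. With $(G^R)^{-1}=-i\omega+\Omega_p-\Sigma$,

$$
\Sigma=(N+1)\left\{u^2T_1-u^3\left[(N+3)T_2^{ph}+T_2^{pp}\right]\right\}.\tag{9}
$$

The weights follow from the channel decomposition. The pair field $\psi_a\psi_b$ has ladder coupling $u$, and its contraction gives $N+1$. The density $\psi_a\psi_b^*$ has a singlet with coupling $(N+1)u$ and weight $1/N$, and an adjoint with coupling $u$ and weight $(N^2-1)/N$. Three vertices then give $[(N+1)^3+N^2-1]/N=(N+1)(N+3)$.

In the time domain, with $*$ denoting convolution,

$$
T_1=G\,\Pi^K+C\,\Pi^R,\qquad T_2=G\,[\Pi^K*(\Pi^R+\Pi^A)]+C\,[\Pi^R*\Pi^R].
$$

The single line is conjugated in the pp channel. The diagram $T_1$ can be written in either channel. The time integrals give

$$
\begin{aligned}
T_1&=\int_k\int dm\,\frac{1+E/k^2}{\Lambda+s},\\
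T_2&=\int_k\int dm\,dm'\left[\frac{(1+E/k^2)E'}{(\Lambda+s)(\Lambda'+s)}+\frac{E+E'}{(\Lambda+\Lambda'^*)(\Lambda+s)}\right].
\end{aligned}\tag{10}
$$

Here $\int_k=\int d^dk/(2\pi)^d$ and $\mathbf q=\mathbf p-\mathbf k$. The variable $s$ is $\Omega_k-i\omega$ in the ph channel and $\Omega_k^*-i\omega$ in the pp channel.

In a ph bubble, $X$ is odd under $\mathbf k_1\leftrightarrow\mathbf k_2$ and drops out at first order. Two insertions of $Q$ remain: on the single line, and inside a pp bubble.

## V. Renormalization of the tensor mismatch

We set $\delta=\epsilon/2$, $y=q^2$ and $x=s/y$. Using $E/(k_1^2k_2^2)=k_1^{-2}+k_2^{-2}$ and one Feynman parameter, we find

$$
\Pi(q,s)\equiv\int\frac{dm\,E}{E+s}=\frac{\mathcal N}{\delta}\,y^{-\delta}\frac{F(x)}{F(0)},\qquad
\int\frac{dm\,EX}{E+s}=Q(\mathbf q)\frac{\mathcal N}{\delta}\,y^{-\delta}\frac{M(x)}{F(0)} .\tag{11}
$$

The second formula refers to the pp channel. The normalization is $\mathcal N=\Gamma(1+\delta)F(0)/(4\pi)^{d/2}$, and

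$$
F(x)=2\int_0^{1/2}\frac{d\sigma}{[\sigma(1+x-\sigma)]^{\delta}},\qquad
M(x)=2\int_0^{1/2}d\sigma\,\frac{\sigma^2+(1-\sigma)^2}{[\sigma(1+x-\sigma)]^{\delta}} .\tag{12}
$$

For small $\delta$, $F(x)/F(0)=1-\delta H(x)+O(\delta^2)$, with

$$
H(x)=2(1+x)\ln(1+x)-(1+2x)\ln(1+2x)+2x\ln2 .\tag{13}
$$

### A. Insertion on the single line

For $X=0$, both expressions in Eq. (10) take the form

$$
T[\mathcal D]=\int_k\left[\frac{\mathcal D(q,0)-\mathcal D(q,s)}{s}+\frac{\mathcal D(q,s)}{k^2}\right],
$$

with $\mathcal D=\Pi$ or $\Pi^2$. By the fluctuation-dissipation theorem this form holds for any equilibrium chain. Expanding about $s=k^2$ in the ph channel gives

$$
T[\mathcal D]=\int_k\left\{\frac{\mathcal D(q,0)}{k^2}+\left[iQ(\mathbf k)-i\omega\right]\frac{\mathcal D(q,k^2)-\mathcal D(q,0)}{k^4}\right\}.\tag{14}
$$

In the pp channel the sign of $Q$ is reversed. The chain is needed only near $x=1$, as in the calculation of $z$ by Halperin, Hohenberg and Ma [14].

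Let $\mathcal D=y^\alpha f(x)$ with $f(0)=1$. We expand in $\mathbf p$ and use the angular average

$$
\langle Q(\mathbf k)(\mathbf p\cdot\mathbf k)^2\rangle=\frac{2k^4Q(\mathbf p)}{d(d+2)} .
$$

Apart from a mass shift, the large-$k$ tail of Eq. (14) is $[\ell_0p^2+i\ell_QQ(\mathbf p)-i\ell_t\omega]\int_kk^{2\alpha-4}$, where

$$
\begin{aligned}
\ell_0&=\frac{\alpha(2\alpha+d-2)}{d},\qquad \ell_t=f-1,\\
\ell_Q&=\frac{4}{d(d+2)}\left[\alpha(\alpha-1)(f-1)+2(1-\alpha)f'+f''\right].
\end{aligned}\tag{15}
$$

All functions are evaluated at $x=1$. These coefficients are linear in $\mathcal D$ and vanish when $\mathcal D$ is constant.

### B. Insertion in a pair bubble

Now set $s=k^2$ and expand Eq. (10) in $X$. Since $1+E/k^2=(E+s)/s$, the result is

$$
T_1^b=-i\int_k\frac Vs,\qquad
T_2^b=-i\int_k\left\{[\Pi(q,0)+\Pi(q,s)]\frac Vs+\mathcal R\right\},\tag{16}
$$

where

$$
V=\int\frac{dm\,X}{E+s},\qquad \mathcal R=\int dm\,dm'\,\frac{X-X'}{(E+E')(E+s)} .
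$$

Both are finite in $d=4$. From Eq. (11),

$$
\frac Vs=\mathcal N\,Q(\mathbf q)\,y^{-2-\delta}v(x),\qquad v(x)=\frac{M(0)-M(x)}{\delta\,x^2F(0)} .\tag{17}
$$

We likewise write $\mathcal R=\mathcal N^2Q(\mathbf q)\,y^{-2-2\delta}R(x)$.

For these terms we integrate over $\mathbf q$, so that $\mathbf p$ enters only through $s=(\mathbf p-\mathbf q)^2$. The coefficient of $Q(\mathbf p)$ in the tail then follows by applying $4\partial_x^2/[d(d+2)]$ at $x=1$.

### C. Subtraction of subdivergences

We use minimal subtraction with unit renormalization scale. The coupling is renormalized by $\mathcal Nu=g+(N+4)g^2/\delta+\dots$, and its fixed point is $g_*=\delta/(N+4)+O(\delta^2)$.

Consider one of three structures: the $p^2$ term, the single-line insertion, or the bubble insertion. Up to a common factor, its two-loop tail is $(\mathcal Nu)^2a_1/(2\epsilon)$. Its three-loop tail, per unit channel weight, is $-(\mathcal Nu)^3a_2/(3\epsilon\delta)$. This defines $a_1$ and $a_2$, which are regular at $\delta=0$ and satisfy $a_2=2a_1$ there.

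We combine each three-loop term with its share of the coupling counterterm, writing the two-loop diagram in the same channel and with the same integration variable. This replaces $\Pi^2$ by $(\Pi-\mathcal N/\delta)^2$ up to a constant in Eq. (14), and $\Pi$ by $\Pi-\mathcal N/\delta$ in Eq. (16). The integrands are then finite, so all poles come from the tails. Per unit weight they are

$$
g^3\,\frac{3a_1-a_2}{3\epsilon\delta}.
$$

The anomalous dimension is $g\partial_g$ applied to the residue of the simple pole in $\epsilon$. At $g=g_*$ the two- and three-loop residues add up to the channel average of

$$
g_*^2\,(3a_1-a_2)+O(\epsilon^4),\tag{18}
$$

with weights $(N+3)/(N+4)$ for ph and $1/(N+4)$ for pp.

For the terms in Eq. (14), put $\hat\Pi=\delta\,\Pi/\mathcal N=1+O(\delta)$. Then $a_n=\ell[\hat\Pi^n]/\delta$, and

$$
3\hat\Pi-\hat\Pi^2=3-\hat\Pi^{-1}+O(\delta^3).
$$

For the $p^2$ term this gives $3a_1-a_2=-2/d$. Relative to it, the ph single-line insertion contributes

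$$
c=\ell_Q[\Pi^{-1}]\big/\ell_0[\Pi^{-1}],\tag{19}
$$

up to $O(\delta^2)$.

For the bubble insertion, Eq. (16) gives

$$
a_1=-\frac{4v''}{d(d+2)},\qquad a_2=-\frac{4\,[(2-\delta H)v+\delta R]''}{d(d+2)} .
$$

Its relative contribution is therefore

$$
c_b=\frac{[v+\delta(Hv-R)]''_{x=1}}{3-\delta}.\tag{20}
$$

The ph channel contributes $c$ and the pp channel contributes $c_b-c$. Hence

$$
\frac{\gamma_Q}{\eta}=\frac{(N+2)\,c+c_b}{N+4}+O(\epsilon^2).\tag{21}
$$

## VI. Scaling solutions

### A. Wilson-Fisher fixed point

Let $\phi=F(0)/F(1)$ and $w=-F'(1)/F(1)$. We insert $\alpha=\delta$ and $f=F(0)/F$ in Eq. (15), and eliminate $F''$ with Eq. (A2). This gives

$$
c=\frac{\delta(1-\delta)+\phi\left[2w^2+(2-\tfrac{11}3\delta)w-\tfrac13\delta(4-5\delta)\right]}{\delta(3-\delta)} .\tag{22}
$$

The expansions in Appendices A and B yield

$$
c=c_0+\tfrac13B_0\delta+O(\delta^2),\qquad c_b=2c_0+\tfrac13B_1\delta+O(\delta^2),\qquad c_0=\tfrac43L-\tfrac19 .\tag{23}
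$$

Equations (8), (21) and (23) establish Eq. (1).

There are two checks. First, the two-loop diagram must be the same in both channels, which requires $c_b=2c$ at $\delta=0$. Equation (23) satisfies this, although the two sides come from different integrals.

Second, replacing $\ell_Q$ by $\ell_t$ gives $z-2+\eta=\eta\,d(\phi-1)/\epsilon$ to the same order. With Eq. (A4) this becomes

$$
z=2+(6L-1)(1-0.188483\,\epsilon)\,\eta ,
$$

which is the known three-loop result for model A [15].

### B. Large number of components

At order $1/N$ only the singlet ph chain contributes. Its sum is $\Sigma=-T[u/(1+Nu\Pi)]$, which tends to $-T[\Pi^{-1}]/N$ at criticality. The chain is unchanged at first order in $Q$.

The tail integral is now logarithmic in every dimension, so its coefficients are the anomalous dimensions. Consequently

$$
\theta_Q=(1-c)\,\eta+O(N^{-2}),\qquad 2<d<4,\tag{24}
$$

with $c$ given by Eq. (22) without expansion in $\delta$.

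In $d=3$ we have $F(x)=4\arcsin[(2+2x)^{-1/2}]$. Thus $\phi=3/2$ and $w=\sqrt3/(2\pi)$, which gives Eq. (3). This calculation concerns the spin-two block only.

### C. Finite mismatch and static scaling

We return to $N=1$ and allow arbitrary $A$ and $\lambda$, so that $\Omega_k=k^2+i\mathbf k\cdot A\mathbf k$. In a slow background $\psi$, a fast fluctuation $\varphi$ obeys

$$
\partial_t\varphi=-(\Omega_k+\tau+2u|\psi|^2)\varphi-u\psi^2\varphi^*+\xi .
$$

To first order its stationary moments are

$$
\langle|\varphi_k|^2\rangle=\frac1{k^2}-\frac{\tau+2\kappa|\psi|^2}{k^4},\qquad
\langle\varphi_k\varphi_{-k}\rangle=-\frac{u\psi^2}{k^2\Omega_k}.
$$

They add $-u(2\langle|\varphi|^2\rangle\psi+\langle\varphi^2\rangle\psi^*)$ to the drift of $\psi$. We integrate over a momentum shell of logarithmic width $dl$, measure $\tau$ from threshold, and absorb $1/(8\pi^2)$ in $u$. The one-loop flow is

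$$
\frac{du}{dl}=u(\epsilon-4\kappa-Iu),\qquad\frac{d\tau}{dl}=(2-2\kappa)\tau,\qquad
I=\left\langle\frac1{1+i\hat{\mathbf k}\cdot A\hat{\mathbf k}}\right\rangle_{S^3}.\tag{25}
$$

The tensor $A$ flows only at order $|u|^2$.

Define $b=\mathrm{Re}(1/I)$. The function $h=(1+i\hat{\mathbf k}\cdot A\hat{\mathbf k})^{-1}$ satisfies $\mathrm{Re}\,h=|h|^2$, so

$$
b=\frac{\langle|h|^2\rangle}{|\langle h\rangle|^2}\ge1,\tag{26}
$$

with equality exactly when $Q=0$. For one distinguished axis, the representation $I=\int_0^\infty ds\,\det(1+iA+s)^{-1/2}$ gives

$$
b=\tfrac12+\tfrac12\,\mathrm{Re}\sqrt{(1+iA_\parallel)(1+iA_\perp)} ,
$$

which takes every value in $[1,\infty)$.

For each $A$, Eq. (25) has the stable fixed point $Iu=\epsilon/(1+4b)$. The phase of $Iu$ relaxes at the rate $\epsilon/(1+4b)$. For $Q=0$ this rate is $\theta_\Delta=\epsilon/5$, and the fixed points form the equilibrium line $\lambda=r\kappa$. This is why the slow isotropic exponent is an equilibrium property.

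Since $A$ changes at a rate of order $\epsilon^2$, the coupling $u$ follows this fixed point adiabatically. To leading order,

$$
\nu_{\rm eff}^{-1}=2-\frac{2b}{1+4b}\,\epsilon .\tag{27}
$$

For small $r$ and $Q$, $b=1+\mathrm{tr}\,Q^2/12+\dots$. This gives Eq. (5).

### D. Four dimensions

Set $\epsilon=0$, and first hold $A$ fixed. The half-plane $\kappa>0$ is invariant, because $d\kappa/dl=\lambda^2\,\mathrm{Re}\,I\ge0$ on its boundary. Write $Iu=\zeta e^{i\vartheta}$, where $|\vartheta|<\pi$. Then

$$
\frac{d\vartheta}{dl}=-\zeta\sin\vartheta,\qquad
\frac{d\zeta^{-1}}{dl}=\cos\vartheta+4\,\mathrm{Re}\frac{e^{i\vartheta}}{I}.
$$

For $\vartheta\neq0$, the ratio $\zeta/|\sin\vartheta|$ has logarithmic derivative $-4\kappa$, so $\zeta$ stays bounded. Since $\zeta^{-1}$ grows at most linearly, $\int\zeta\,dl$ diverges and $\vartheta\to0$. It follows that

$$
\kappa\simeq\frac{b}{(1+4b)\,l}.
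$$

The integral $\int|u|^2dl$ converges and is of the order of the bare coupling. At weak coupling the higher-loop flow therefore moves $A$ only to a nearby limit, at which $b$ is to be evaluated. Higher loops also add only integrable terms to $d\ln\tau/dl$.

Thus $\tau(l)\propto\tau\,e^{2l}\,l^{-2b/(1+4b)}$. Stopping the flow at $\tau(l)\sim1$, where $n_0\propto e^{2l}$, gives Eq. (6).

## VII. Conclusions

Without cubic or full rotational symmetry, driven-dissipative condensation has a correction exponent $\theta_Q$ beyond those known for the isotropic model. Near four dimensions it is the smallest one, and its coupling violates detailed balance. The transition still thermalizes, but our three-dimensional estimate implies that an initial mismatch is almost unchanged over any accessible range of scales.

The results are derived within the $\epsilon$ and $1/N$ expansions. The value $0.030$ and the ordering $\theta_Q<\theta_r$ for $N=1$, $d=3$ are extrapolations. Below four dimensions we have established the decay of $Q$ only near the model A fixed point. Whether a large mismatch can lead to a different fixed point remains open.

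## Appendix A: Expansion of the bubble functions

Rescaling $\sigma$ by $1+x$ in Eq. (12) and differentiating gives

$$
(1+x)F'=(1-2\delta)F-W,\qquad W=[(1+2x)/4]^{-\delta}.\tag{A1}
$$

At $x=1$, this equation and its derivative imply

$$
W/F=1-2\delta+2w,\qquad F''/F=\tfrac53\delta w+\tfrac13\delta(1-2\delta).\tag{A2}
$$

To expand $w$ we need

$$
2\int_0^{1/2}\ln[\sigma(2-\sigma)]\,d\sigma=3L-2,\qquad
2\int_0^{1/2}\frac{\ln[\sigma(2-\sigma)]}{2-\sigma}\,d\sigma=-L^2-2\,\mathrm{Li}_2(\tfrac14).
$$

They give

$$
w=2L\delta+\left[7L^2-4L+2\,\mathrm{Li}_2(\tfrac14)\right]\delta^2+O(\delta^3).\tag{A3}
$$

With $F(0)=\Gamma(1-\delta)^2/\Gamma(2-2\delta)$, the first relation in Eq. (A2) then yields

$$
\phi=1+3L\delta+\left[\tfrac{21}2L^2+4\,\mathrm{Li}_2(\tfrac14)-\tfrac{\pi^2}6\right]\delta^2+O(\delta^3).\tag{A4}
$$

Substitution in Eq. (22) gives $c_0$ and $B_0$.

For $M$, let $P=\sigma(1+x-\sigma)$, so that $\sigma^2+(1-\sigma)^2=1+2x\sigma-2P$. Integrating the total derivatives $\partial_\sigma P^{1-\delta}$ and $\partial_\sigma(P^{1-\delta}\partial_\sigma P)$ gives

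$$
M=\left[1+x+x^2-\frac{(1-\delta)(1+x)^2}{3-2\delta}\right]F-\frac{(2-\delta)\,x(1+2x)}{2(1-\delta)(3-2\delta)}\,W .
$$

Using Eq. (A2), and dropping terms of order $\delta^3$,

$$
\frac{M''-4M'+6M}{F}\bigg|_{x=1}=4+\tfrac43\delta+\tfrac79\delta^2+(2+\tfrac13\delta)w,\qquad
\frac{6M(0)}{F(0)}=4+\tfrac23\delta+\tfrac49\delta^2 .
$$

By Eq. (17), $\delta\,v''(1)$ equals the second expression minus $\phi^{-1}$ times the first. Therefore

$$
v''(1)=8L-\tfrac23+v_1\delta+O(\delta^2),\qquad
v_1=-\tfrac13+\tfrac{34}3L+4L^2+12\,\mathrm{Li}_2(\tfrac14)-\tfrac{2\pi^2}3 .\tag{A5}
$$

At $\delta=0$ and $x=1$, elementary integration gives $v=6L-\tfrac76$ and $v'=-2L-\tfrac16$. Also $H=3L$, $H'=2L$ and $H''=-\tfrac13$. Hence

$$
(Hv)''=16L^2-\tfrac{14}3L+\tfrac7{18}.\tag{A6}
$$

Expanding Eq. (20) now gives

$$
B_1=v_1+(Hv)''-R''(1)+\tfrac13\left(8L-\tfrac23\right).\tag{A7}
$$

## Appendix B: The remaining three-loop integral

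The function $R$ is needed only in $d=4$. Set $q=1$. The discontinuities of Eq. (11) at $x=-E$ show that $dm/\mathcal N$ has density $\rho(E)$ in $E$, and that the mean of $X$ at fixed $E$ is $Q(\mathbf q)[\tfrac23-\beta(E)]$. For $E>\tfrac12$,

$$
\rho(E)=\frac{\min(1,2E-1)}{E},\qquad \beta(E)=\tfrac23E\max(1-E,0),
$$

and $\rho$ vanishes for smaller $E$. Exchanging $E$ and $E'$ in one term, we obtain

$$
R''(1)=2\int dE\,\rho(E)\beta(E)\int dE'\,\rho(E')\,\frac{(1+E')^{-3}-(1+E)^{-3}}{E+E'} .
$$

Let $K(E)=\int dE'\rho(E')/(E+E')=H(E)/E$. Its second-order Taylor polynomial in $t=1-E$ is $K_2=3L+Lt+(L-\tfrac16)t^2$. Partial fractions give

$$
R''(1)=\frac43\int_{1/2}^1dE\,(2E-1)\left[\frac{K-K_2}{(1-E)^2}-\frac{(1-E)K}{(1+E)^3}\right]=\frac43(J_1-J_2),
$$

where

$$
\begin{aligned}
J_1&=\int_0^{1/2}\frac{dt}{t^2}\left[(1-t)H(1-t)-(1-2t)K_2\right],\\
J_2&=\int_{1/2}^1dE\,H(E)\left[\frac1{1+E}-\frac1{(1+E)^2}+\frac6{(1+E)^3}\right].
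\end{aligned}
$$

For $J_1$ we integrate term by term, using

$$
H(1-t)=3L-2Lt+2\sum_{n\ge2}\frac{(1/2)^{n-1}-(2/3)^{n-1}}{n(n-1)}\,t^n .
$$

The result is

$$
J_1=6\,\mathrm{Li}_2(\tfrac14)-5\,\mathrm{Li}_2(\tfrac13)+\tfrac{43}4L-6\ln\tfrac32+\tfrac1{24}.
$$

For $J_2$, the substitution $a=1/(2+2E)$ gives

$$
\begin{aligned}
J_2&=-\int_{1/4}^{1/3}da\left(\frac1a-2+24a\right)\left[\ln4a+\frac{1-a}{a}\ln(1-a)\right]\\
&=3\,\mathrm{Li}_2(\tfrac14)-3\,\mathrm{Li}_2(\tfrac13)-\tfrac12L^2+\tfrac{139}{12}L-\tfrac{26}3\ln\tfrac32+1 .
\end{aligned}
$$

Therefore

$$
R''(1)=4\,\mathrm{Li}_2(\tfrac14)-\tfrac83\mathrm{Li}_2(\tfrac13)+\tfrac23L^2-\tfrac{10}9L+\tfrac{32}9\ln\tfrac32-\tfrac{23}{18}=-0.006555 .
$$

Inserting this in Eq. (A7) gives $B_1$ as stated in Eq. (2).

## References

1. L. M. Sieberer, S. D. Huber, E. Altman and S. Diehl, Phys. Rev. B **89**, 134310 (2014), arXiv:1309.7027; Phys. Rev. Lett. **110**, 195301 (2013).
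2. P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).
3. T. Risler, J. Prost and F. Jülicher, Phys. Rev. Lett. **93**, 175702 (2004); Phys. Rev. E **72**, 016130 (2005).
4. U. C. Täuber and S. Diehl, Phys. Rev. X **4**, 021010 (2014). In their notation $\theta_r=\eta-\eta_c$.
5. E. Sezik, arXiv:2607.24252 (2026).
6. J. Honkonen, M. Komarova, Yu. Molotkov, M. Nalimov and A. Trenogin, Phys. Rev. E **106**, 014126 (2022).
7. C. De Dominicis, E. Brézin and J. Zinn-Justin, Phys. Rev. B **12**, 4945 (1975).
8. R. Daviet, C. P. Zelle, A. Rosch and S. Diehl, Phys. Rev. Lett. **132**, 167102 (2024).
9. U. C. Täuber, V. K. Akkineni and J. E. Santos, Phys. Rev. Lett. **88**, 045702 (2002).
10. S. B. Dutta and S.-C. Park, arXiv:0812.0441.
11. E. Altman, L. M. Sieberer, L. Chen, S. Diehl and J. Toner, Phys. Rev. X **5**, 011017 (2015).
12. J. Marino, arXiv:2610.37569 (2026).
13. S. M. Chester et al., J. High Energy Phys. 06 (2020) 142.
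14. B. I. Halperin, P. C. Hohenberg and S.-k. Ma, Phys. Rev. Lett. **29**, 1548 (1972).
15. N. V. Antonov and A. N. Vasil'ev, Theor. Math. Phys. **60**, 671 (1984).
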